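\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\A}{{\mathcal A}}
\newcommand{\Ab}{\overline{\mathcal A}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\lie}{{\mathfrak l}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\hol}{{\rm hol}}
\newcommand{\Fun}{{\rm Fun}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\End}{{\rm End}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\ad}{\mathop{\rm ad}}
\newcommand{\dv}{\mathop{\rm div}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{center}
{\bf The Uniform Measure Beyond Immersed Curves}\\[0.4cm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

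\begin{abstract}
Let $\A$ be the space of smooth connections on a principal bundle over
$M$ with compact connected structure group $G$.  Baez and Sawin
constructed a faithful, diffeomorphism-invariant generalized measure on
$\A$ that integrates functions of the holonomies along piecewise
smoothly immersed curves.  We extend it, with the same properties, to
all piecewise injective curves that are rectifiable, or merely of finite
$p$-variation for some $p<2$.  We then prove that when $\dim M\ge3$ it
has an invariant extension to all smooth curves if and only if $G$ is
abelian.  For nonabelian $G$ there is no faithful invariant generalized
measure of any kind once smooth loops with a single critical value are
admitted.  The obstruction comes from Kazhdan's property (T) for
$\SL(3,\Z)$.
\end{abstract}

\section{Introduction}

In the loop approach to gauge theory one integrates over connections by
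integrating over their holonomies.  Let $G$ be a compact connected Lie
group, $P\to M$ a smooth principal $G$-bundle, and $\A$ its space of
smooth connections.  After choosing a class $\CC$ of curves in $M$, one
considers the `cylinder functions'
\[ F(A)=f(\hol_{c_1}(A),\dots,\hol_{c_n}(A)),\qquad c_i\in\CC, \]
with $f$ continuous on $G^n$, and calls a bounded linear functional on
them a `generalized measure'.  To obtain a Hilbert space on which the
symmetries of the theory act unitarily, one wants a faithful generalized
probability measure invariant under the group $\Aut(P)$ of all bundle
automorphisms.  The larger the class $\CC$, the harder such a measure is
to find.

Ashtekar and Isham \cite{AI} began with all piecewise smooth loops.  The
difficulty of finding invariant states on their algebra was recognized
early \cite{Baez1}, and the `uniform' measure was first constructed for
piecewise analytic curves, by Ashtekar and Lewandowski \cite{AL} and
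Baez \cite{Baez2}.  This class is not preserved by smooth
diffeomorphisms.  Baez and Sawin \cite{BS} repaired the defect by
constructing the uniform measure for piecewise smoothly immersed curves,
using families of curves called `webs'.  For semisimple $G$, Lewandowski
and Thiemann \cite{LT} then showed that the holonomies along a web can be
prescribed independently; see also \cite{F3}.

The most general construction we know of is that of Fleischhack
\cite{F1}, who replaced webs by `hyphs' and allowed finite products of
injective $C^r$ curves, immersed or not.  His measure lives on the space
of all homomorphisms from a path groupoid to $G$.  It gives a generalized
measure on $\A$ only when $\A$ is dense in that space.  Outside the
analytic case this requires $G$ to be semisimple, and in his non-immersed
categories it fails \cite{F1,F2}.  Moreover, a smooth curve need not be a
finite product of injective ones.  So these results leave open whether
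the word `immersed' can be removed from the theorem of Baez and Sawin.

We prove two things about this question.  First, for finite products of
injective curves neither immersion nor smoothness is needed.  By Theorem
\ref{thm:uniform}, for every $G$ and $M$ the uniform measure extends to a
faithful $\Aut(P)$-invariant generalized measure for all piecewise
injective curves of finite $p$-variation with $p<2$.  This is the whole
range in which Young integration defines holonomy.

Second, and this is our main result, the theorem is false for arbitrary
smooth curves.  By Theorem \ref{thm:main} and Corollary \ref{cor:main},
{\em if $\dim M\ge3$ and $G$ is nonabelian, the uniform measure has no
invariant extension to the cylinder functions of smooth curves, positive
or not, and there is no faithful invariant generalized measure on these
functions}.  The failure already occurs for smooth loops that are
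immersed except over one point of $M$.  In particular, the
Ashtekar--Isham algebra for $\SU(2)$ has no faithful
diffeomorphism-invariant state in these dimensions.  For abelian $G$ the
extension exists, by the argument given for ${\rm U}(1)$ in \cite{AL}.
We do not settle the case of arbitrary smooth curves on a surface.

The idea behind the obstruction is simple.  Take a figure eight lying in
a plane that is contracted by some $\gamma\in\SL(3,\Z)$.  Let $F\ge0$ be
a function of its two holonomies that vanishes near the identity.  For
each smooth connection the sum $W(A)=\sum_{n\ge0}F((\gamma^n)^*A)$ has
finitely many nonzero terms, and
\[ F(A)=W(A)-W(\gamma^*A). \]
If $W$ were a cylinder function, every invariant measure would annihilate
$F$.  Of course $W$ is not even bounded.  But property (T) lets us trade
this identity for one with bounded terms, one for each generator of
$\SL(3,\Z)$.  The trade is made by a local rule, and the rule is
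economical enough to be carried out by the holonomies of finitely many
infinite products of tiny loops.  These products are smooth curves.

Section 2 contains the geometry needed for the first theorem, which is
proved in Section 3.  Section 4 derives the local rule from a fixed point
theorem of Bader, Gelander and Monod \cite{BGM}.  The use of property (T)
to constrain invariant means goes back to Margulis \cite{Ma} and Sullivan
\cite{Su}.  Section 5 shows how to compute with words in a compact simple
group.  It combines the almost laws of Thom \cite{Th} with the idea,
familiar from Barrington's theorem \cite{Ba}, that short words in a
nonabelian simple group can evaluate shallow Boolean formulas.  Section 6
constructs the loops and proves the main result.

\section{Hyphs}

Let $G$ and $P\to M$ be as above, with $M$ paracompact of dimension $N$.
Write $G'$ for the commutator subgroup of $G$ and $Z$ for the identity
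component of the center.  A {\em path} is a continuous map from a compact
interval to $M$ that has finite $p$-variation in local coordinates for
some $p<2$.  Parallel transport along a path is defined by a Young
differential equation \cite{FV}, and obeys the usual rules.  In
particular it depends continuously on the ends of the parameter interval,
and respects inverses and products; in a product $c_2c_1$ we traverse
$c_1$ first.  It is unchanged when the path is reparametrized by an
increasing homeomorphism.  The holonomy $\hol_c(A)$ lies in the space
$\A_c$ of $G$-equivariant maps between the fibers over the ends of $c$,
which we identify with $G$ by trivializing these fibers.

For a class $\CC$ of paths, let $\Ab(\CC)$ be the closure of the image of
$\A$ in $\prod_{c\in\CC}\A_c$.  By the Stone--Weierstrass theorem, the
uniform closure $\Fun(\CC)$ of the cylinder functions is the algebra of
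continuous functions on $\Ab(\CC)$.  A {\em generalized measure for}
$\CC$ is a bounded linear functional on $\Fun(\CC)$.  A positive one is
{\em faithful} if it annihilates no nonzero $F\ge0$.

An {\em arc} is an injective path on a nondegenerate interval, and a path
is {\em piecewise injective} if it is a finite product of arcs.  In this
section and the next, $\Ab$ denotes $\Ab(\CC)$ for the class of piecewise
injective paths.  An element $H\in\Ab$ respects products and inverses, so
it is determined by its values $H(c)$ on arcs.

Two arcs starting at $x$ have the same {\em germ} if they have a common
initial subarc, up to reparametrization.  An arc $c$ {\em contains} a
germ $\sigma$ if some subarc of $c$ or $c^{-1}$ has germ $\sigma$.  A
{\em hyph} is a list of arcs $e_1,\dots,e_n$ in which each $e_i$ contains
a germ $\sigma_i$ contained in none of $e_1,\dots,e_{i-1}$.  One family
of paths {\em depends} on another if its members are products of members
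of the other and their inverses.  The next fact is due to Fleischhack
\cite{F1} for $C^r$ curves.  We give a proof to show that no regularity
is involved.

\begin{proposition}\label{prop:hyph}
Every finite family of arcs depends on a hyph.
\end{proposition}

{\em Proof.}  We show by induction on $n$ that any finite family of
subarcs of arcs $c_1,\dots,c_n$ depends on a hyph made of subarcs of
$c_1,\dots,c_n$.  Cut $c_n$ into pieces at the ends of its subarcs in the
family.  Call a piece new if it contains a germ contained in none of
$c_1,\dots,c_{n-1}$.  By compactness, a piece that is not new is a finite
product of subarcs of $c_1,\dots,c_{n-1}$ and their inverses.  Apply the
inductive hypothesis to these subarcs together with the given subarcs of
$c_1,\dots,c_{n-1}$, and append the new pieces to the resulting hyph.
Distinct pieces of $c_n$ contain no common germ, so we again have a hyph.
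\qed

Let $G'_x\cong G'$ be the commutator subgroup of the group of
$G$-equivariant bijections of $P_x$.  Given a germ $\sigma$ at $x$ and
$g\in G'_x$, define the {\em twist} $\theta=\theta_{\sigma,g}$ as
follows.  If the arc $c$ starts at $x$ with germ $\sigma$, put $(\theta
H)(c)=H(c)g$.  If it starts at $x$ with another germ, or misses $x$, put
$(\theta H)(c)=H(c)$.  Any other arc is $c_1^{-1}$ or $c_2c_1^{-1}$ with
$c_1,c_2$ starting at $x$, and we extend multiplicatively.  Such
modifications appear in \cite{F1}.  What we need is that they can be
imitated by smooth connections.

\begin{proposition}\label{prop:twist}
Every twist maps $\Ab$ to itself.
\end{proposition}

The proof rests on a lemma.  Let $b_1,\dots,b_k$ be arcs starting at $x$
with distinct germs, and let $R$ be the union of their ranges.  Call a
subarc $\beta$ of $b_1$ {\em regular} if it contains no endpoint of any
$b_i$, and each $b_i$ either misses $\beta$ or passes through every point
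of it.  Its {\em type} $\tau\in\{0,\pm1\}^k$ has $\tau_i=0$ if $b_i$
misses $\beta$, and $\tau_i=\pm1$ if $\beta^{\pm1}$ is a subarc of $b_i$.
The interior of a regular subarc is open in $R$.

\begin{lemma}\label{lem:regular}
{\rm (a)} Every initial subarc of $b_1$ contains a regular subarc.  For
any given $j\ne1$ it can be chosen with $\tau_j=0$.

{\rm (b)} Let $\beta$ be regular and $V$ a neighborhood of its range.
Any $A\in\A$ can be altered, on a compact subset of $V$ meeting $R$ only
in the interior of $\beta$, so that $\hol_\beta$ takes any prescribed
value.
\end{lemma}

{\em Proof.}  (a) An initial subarc of $b_1$ lying in the range of $b_j$
would be an initial subarc of $b_j$, which is excluded.  So every initial
subarc of $b_1$ contains an open interval missing $b_j$ and all the
endpoints.  Choose a point in this interval lying on as few of the $b_i$
as possible.  Nearby points of the interval lie on no further arcs, since
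ranges are closed, and so they lie on exactly the same ones.  A short
subarc about the point is therefore regular.

(b) Trivialize $P$ near an interior point of $\beta$, and multiply $A$ by
a cutoff so that it vanishes on a small neighborhood $V'$ of that point.
Take a subarc $\beta'\colon[0,3]\to V'$ of $\beta$.  Choose a smooth
function $\psi$ equal to $0$ near $\beta'[0,1]$ and to $1$ near
$\beta'[2,3]$.  Choose a smooth function $\chi$ equal to $1$ near
$\beta'[1,2]$, whose support is a compact subset of $V'$ meeting $R$ only
in the interior of $\beta'$.  Then $\int_{\beta'}\chi\,d\psi=1$.  For
$\xi\in{\rm Lie}(G)$, subtracting $\xi\chi\,d\psi$ from the connection
makes the holonomy along $\beta$ equal to $a\exp(\xi)a'$, with $a,a'$
independent of $\xi$.  The exponential map of $G$ is onto.  \qed

{\em Proof of Proposition \ref{prop:twist}.}  By continuity it suffices
to approximate the twist of a smooth connection on finitely many arcs.
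Cutting these up, we may assume that they consist of arcs missing $x$ and
arcs $b_1,\dots,b_k$ as above, with $b_1$ of germ $\sigma$.  Trivialize
$P$ near $x$.  Let ${\mathcal H}$ be the set of $(g_i)\in G^k$ with the
following property: for every $A\in\A$ and every neighborhood $V$ of $x$,
the tuple $(\hol_{b_i}(A)g_i)$ is a limit of tuples $(\hol_{b_i}(A'))$
with $A'\in\A$ equal to $A$ outside $V$.  We must show that ${\mathcal
H}$ contains $(g,1,\dots,1)$ for all $g\in G'$.

The set ${\mathcal H}$ is a closed subsemigroup of a compact group, hence
a subgroup.  Suppose that a type $\tau$ occurs in every initial subarc of
$b_1$.  Take regular subarcs of this type shrinking to $x$, and use Lemma
\ref{lem:regular}(b) to make the holonomy along one of them equal to $g$.
As each $b_i$ is injective, the parameters at which it meets these
subarcs tend to its initial parameter.  In the limit we find
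$(g^{\tau_1},\dots,g^{\tau_k})\in{\mathcal H}$ for every $g\in G$.

For $J\subseteq\{2,\dots,k\}$ let ${\mathcal H}_J$ be the subgroup of
elements whose coordinates in $J$ are trivial.  There are finitely many
types, so Lemma \ref{lem:regular}(a) shows that the first coordinate
projection of ${\mathcal H}_J$ contains $G'$ when $|J|\le1$.  Since
$[{\mathcal H}_J,{\mathcal H}_{J'}]\subseteq{\mathcal H}_{J\cup J'}$ and
$G'$ is perfect, the same holds for all $J$.  \qed

\section{The Uniform Measure}

Twists take care of the semisimple part of $G$.  For the center, note
that subtracting a ${\rm Lie}(Z)$-valued 1-form $\alpha$ from a
connection multiplies $\hol_c$ by $\exp\int_c\alpha$.  The closure $\ZZ$
of the set of families $(\exp\int_c\alpha)_c$ in $\prod_cZ$ is thus a
compact group acting on $\Ab$.

\begin{theorem}\label{thm:uniform}
There is a unique generalized probability measure $\nu$ for the piecewise
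injective paths that is invariant under $\ZZ$ and all twists.  It is
faithful and $\Aut(P)$-invariant, and on piecewise smoothly immersed
curves it agrees with the uniform measure of Baez and Sawin.
\end{theorem}

{\em Proof.}  Twists at distinct germs commute with each other and with
$\ZZ$, as one checks on arcs meeting the base points of the germs only at
their ends.  So for each finite set $\Theta$ of germs, the compact group
${\mathcal K}_\Theta\cong\ZZ\times(G')^\Theta$ acts on $\Ab$.

Let $E=(e_1,\dots,e_n)$ be a hyph, with germs
$\Theta=\{\sigma_1,\dots,\sigma_n\}$.  Let $Z_E\subseteq Z^n$ be the
projection of $\ZZ$, and put $G_E=(G')^nZ_E$, a closed normal subgroup of
$G^n$.  Any two smooth connections induce the same connection on $P/G'$
once a ${\rm Lie}(Z)$-valued form is added to one of them.  Hence the
tuples $H(E)=(H(e_i))$, for $H\in\Ab$, all lie in a single coset of
$G_E$.

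Fix $H$, and twist it at $\sigma_1,\dots,\sigma_n$ by independent Haar
distributed elements $g_1,\dots,g_n$.  The new value on $e_i$ lies in
$H(e_i)G'$ and has the form $a_ig_i^{\pm1}a_i'$, where $a_i,a_i'$ depend
only on $H$ and $g_1,\dots,g_{i-1}$.  So the new tuple is uniformly
distributed on $H(E)(G')^n$.  Applying a Haar distributed element of
$\ZZ$ as well, we obtain Haar measure $\nu_E$ on the coset $H(E)G_E$.
This does not depend on $H$.  By Proposition \ref{prop:twist}, the coset
is exactly the projection of $\Ab$ to $G^n$.

By Proposition \ref{prop:hyph}, it follows that the average of any
cylinder function $F$ over ${\mathcal K}_\Theta$ is a constant for some
$\Theta$.  It is the same constant for all larger $\Theta$, and we call
it $\nu(F)$.  Then $\nu$ is linear, positive, normalized and invariant
under every ${\mathcal K}_\Theta$, and it is the only such functional.
An automorphism of $P$ carries twists to twists and $\ZZ$ to itself, so
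it preserves $\nu$.  Each nonempty open subset of $\Ab$ contains the
preimage of a nonempty open subset of one of the above cosets, so $\nu$
is faithful.

For the last assertion we use Propositions 1 and 2 and Theorem 2 of
\cite{BS}.  Every finite family of piecewise smoothly immersed curves
depends on a web, the holonomies of smooth connections along a web form a
compact subgroup of a power of $G$, and the uniform measure induces Haar
measure on that subgroup.  A web is a union of `tassels'.  A tassel is a
family of arcs starting at one base point, which lies on no other tassel
of the web.  Any pattern of overlap occurring along an interval in a
tassel occurs in every neighborhood of its base.  So two arcs of a tassel
with the same germ coincide: otherwise the proof of Lemma
\ref{lem:regular}(a) would give a pattern involving one and not the
other.  Thus a web becomes a hyph $E$ when repetitions are deleted.  Its
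subgroup is a coset of $G_E$, hence is $G_E$, and its Haar measure is
$\nu_E$.  \qed

For semisimple $G$ the proof shows that the holonomies of smooth
connections along any hyph are dense in $G^n$.  At the other extreme,
when $G$ is abelian the twists are trivial and injectivity plays no role.

\begin{corollary}\label{cor:abelian}
If $G$ is abelian, $\nu$ extends to a faithful $\Aut(P)$-invariant
generalized probability measure for the class of all paths.
\end{corollary}

{\em Proof.}  Define $\ZZ$ using the class $\CC$ of all paths.  Then
$\Ab(\CC)$ is a single orbit of $\ZZ$, and its unique $\ZZ$-invariant
probability measure has the stated properties.  \qed

\section{Flows}

We now turn to the obstruction.  Let $\Gamma$ be a group with property
(T), $S$ a finite symmetric generating set, and $B_r$ the ball of radius
$r$ about $1$.  Regard $(h,s)\in\Gamma\times S$ as an edge from $h$ to
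$hs$.  A {\em flow} is a function $u\colon\Gamma\times S\to\R$, and its
{\em divergence} is
\[ \dv u(h)=\sum_{s\in S}\big(u(h,s)-u(hs^{-1},s)\big). \]
The group acts on flows by $(gu)(h,s)=u(g^{-1}h,s)$.

We use property (T) only through the following result \cite[Corollary
D]{BGM}: every isometric action of $\Gamma$ on an $L^1$ space, and in
particular on the space of signed Radon measures on a compact space, has
a fixed point.  It implies that a flow with small divergence can be
halved by a local rule.

\begin{proposition}\label{prop:rule}
There are constants $r\ge1$, $b>0$, $0<\delta\le1$ and a
$\Gamma$-equivariant map $\RR$ from flows to flows such that:
\begin{enumerate}
\item[{\rm(a)}] $\RR u(1,s)$ is a Lipschitz function of the values of $u$
on $B_r\times S$;
\item[{\rm(b)}] $\dv\RR u=\dv u$ and $|\RR u-u|\le b$;
\item[{\rm(c)}] if $|u|\le1$ on $B_r\times S$ and $|\dv u|\le\delta$ on
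$B_r$, then $|\RR u(1,s)|\le1/2$ for all $s$.
\end{enumerate}
\end{proposition}

{\em Proof.}  Let $\Omega$ be the space of flows with $|u|\le1$ and $\dv
u=0$, which is compact in the product topology.  For a real function
$\phi\in C(\Omega)$ and a finitely supported flow $z$ with $\dv z=0$,
define $\psi^{\phi,z}\in C(\Omega)^S$ by
\[ \psi^{\phi,z}_s(u)=\sum_{g\in\Gamma}\phi(gu)\,z(g,s). \]
We claim that the element $u\mapsto(u(1,s))_s$ of $C(\Omega)^S$ lies in
the closed span of the $\psi^{\phi,z}$.

Let $(\mu_s)$ be signed measures on $\Omega$ annihilating this span.
Then $\sum_{g,s}z(g,s)\,g_*\mu_s=0$ for every $z$, so the function
$(g,s)\mapsto g_*\mu_s$ sums to zero around every closed edge path.
Hence there are signed measures $\beta(g)$ with $\beta(1)=0$ and
$\beta(gs)-\beta(g)=g_*\mu_s$.  Induction on the length of $h$ gives
$\beta(gh)=\beta(g)+g_*\beta(h)$.  So $\mu\mapsto g_*\mu+\beta(g)$ is an
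isometric action, and it has a fixed point $\mu$.  Then
$\mu_s=\beta(s)=\mu-s_*\mu$, and
\[ \sum_s\int u(1,s)\,d\mu_s
 =\int\sum_s\big(u(1,s)-u(s^{-1},s)\big)\,d\mu
 =\int\dv u(1)\,d\mu=0. \]
The claim follows from the Hahn--Banach theorem.

We can therefore choose finitely many pairs $(\phi_i,z_i)$ such that
\[ \RR u=u-\sum_i\sum_{h\in\Gamma}\phi_i(h^{-1}u)\,hz_i \]
satisfies $|\RR u(1,s)|<1/2$ on $\Omega$.  By uniform approximation we
may take each $\phi_i$ to be a bounded Lipschitz function of finitely
many coordinates, defined on all flows.  Then $\RR$ is equivariant, (b)
holds, and (a) holds for large $r$.  If (c) failed with $\delta=1/r$ for
arbitrarily large $r$, a subsequence of the counterexamples would
converge pointwise to some $u\in\Omega$ with $|\RR u(1,s)|\ge1/2$ for
some $s$.  \qed

Put $\RR_\lambda u=\lambda\RR(u/\lambda)$.  These maps have the same
Lipschitz constant as $\RR$.  For an integer $a\ge1$ let
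\[ \RR^{(a)}=\RR_{2^{-a}}\circ\cdots\circ\RR_{2^{a-1}}\circ\RR_{2^a}. \]

\begin{lemma}\label{lem:reduce}
Suppose that $|u|\le2^a$ and $|\dv u|\le1$.  Then $|\RR^{(a)}u|\le K$,
where $K=(1+2b)/\delta$, and all intermediate flows are bounded by
$(1+2b)2^a$.  If also $\dv u=0$ on $hB_{3ra}$, then
$|\RR^{(a)}u(h,s)|<2^{-a}$.
\end{lemma}

{\em Proof.}  The divergence never changes.  The factors from
$\RR_\lambda$ onward change the flow by at most $2b\lambda$ in total,
which gives the bound on intermediate flows.  While $\lambda\ge1/\delta$,
the map $\RR_\lambda$ takes our flow, bounded by $\lambda$, to one
bounded by $\lambda/2$.  On reaching the first $\lambda<1/\delta$ the
flow is thus bounded by $\lambda$, and the final flow is bounded by
$(1+2b)\lambda\le K$.  Under the last hypothesis, the flow obtained after
$i$ factors is bounded by $2^{a-i}$ on $hB_{(2a+1-i)r}\times S$, by
induction on $i$.  Take $i=2a+1$.  \qed

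\section{Words}

Let $L$ be a compact connected simple Lie group with trivial center.  Let
$\lie$ be its Lie algebra, with the inner product given by minus the
Killing form, and let $m=\dim\lie$.  A {\em word map} $L^n\to L^m$ is a
map each of whose components is given by a word in $n$ letters and their
inverses.  Write $\one$ for the identity of $L^m$.  Conjugation of a
tuple always means simultaneous conjugation.

\begin{proposition}\label{prop:gates}
Let $z\in L^2$ generate a dense subgroup of $L$.  There are compact
conjugation-invariant sets $\Sigma_0\subseteq\Sigma\subseteq L^m$, a
continuous conjugation-invariant function
$\rho\colon\Sigma\to[0,\infty)$, and a word map $T\colon L^2\to\Sigma_0$
such that $\rho(\one)=0$, $\rho(T(z))\ge6$, and the following holds.
Call $y\in\Sigma$ {\em on} if $\rho(y)\ge3$ and {\em off} if
$\rho(y)\le1$.  Then there are five word maps, called {\em gates}, which
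send all $(x,y,y')\in\Sigma_0\times\Sigma\times\Sigma$ into $\Sigma$ and
behave as follows.
\begin{center}\rm
\begin{tabular}{l|l|l}
gate & is on if & is off if\\ \hline
${\rm Nor}_x(y,y')$ & $\rho(x)\ge4$, and $y,y'$ are off & $y$ or $y'$ is on\\
${\rm Test}^k_x(y)$, $k=1,2,5$ & $\rho(x)\ge4$ and $\rho(y)\ge k+1$ & $\rho(y)\le k$\\
${\rm Pass}_x(y)$ & $\rho(x)\ge5$ and $y$ is on & $\rho(x)\le4$ or $y$ is off
\end{tabular}
\end{center}
\end{proposition}

We call $x$ the {\em reference} of the gate.  Some such input is needed,
since a word cannot produce anything nontrivial from trivial arguments.
We first prove a lemma, a variant of Kaplansky's noncommutative
Stone--Weierstrass argument \cite{Ka}.

\begin{lemma}\label{lem:switch}
Let $K_0,K_1\subseteq\Delta\subseteq\lie^n$ be compact.  Suppose that
each tuple in $K_1$ spans $\lie$, and that no automorphism of $\lie$
carries a tuple in $K_1$ to one in $K_0$.  Let ${\mathcal E}\subseteq
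C(\Delta,\End\,\lie)$ be the closed real algebra generated by the
functions $\xi\mapsto\ad\xi_i$, without adjoining a unit.  Then some
$a\in{\mathcal E}$ of norm at most $1$ equals $1$ on $K_1$ and $0$ on
$K_0$.
\end{lemma}

{\em Proof.}  Let $\xi\in K_1$ and $\zeta\in K_0$.  The complexification
of $\lie$ is simple, so by Burnside's theorem evaluation at $\xi$ maps
${\mathcal E}$ onto $\End\,\lie$.  The values at $\xi$ of the elements
vanishing at $\zeta$ form an ideal in this simple algebra.  If the ideal
were zero, evaluation at $\xi$ would factor through evaluation at
$\zeta$.  By counting dimensions, there would be an automorphism of
$\End\,\lie$ sending each $\ad\xi_i$ to $\ad\zeta_i$.  It would restrict
to an automorphism of $\ad\lie\cong\lie$ sending $\xi$ to $\zeta$.  So
the ideal is everything, and some $a\in{\mathcal E}$ has $a(\xi)=1$ and
$a(\zeta)=0$.

The algebra ${\mathcal E}$ is closed under transposition.  Let
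$\chi\colon\R\to[0,1]$ be continuous, equal to $0$ near $0$ and to $1$
near $1$.  Then $\chi(a^ta)\in{\mathcal E}$ equals $1$ near $\xi$ and $0$
near $\zeta$.  A finite product of such elements gives $a_\xi$, equal to
$1$ near $\xi$ and to $0$ on $K_0$.  For a suitable finite set of points
$\xi$, the element $a'=1-\prod_\xi(1-a_\xi)$ of ${\mathcal E}$ equals $1$
on $K_1$ and $0$ on $K_0$.  Take $\chi(a'^{\,t}a')$.  \qed

{\em Proof of Proposition \ref{prop:gates}.}  Regard $X\in\lie^m$ as a
linear map $\R^m\to\lie$, with operator norm $\|X\|$ and least singular
value $\rho(X)$.  The function $\rho$ is 1-Lipschitz and invariant under
$\Aut(\lie)$.  The conjugates of any unit vector span $\lie$.  So by
compactness there is $c>0$ such that every unit vector has $m$ conjugates
forming a tuple with $\rho>c$.  Put $R_0=7/c$ and $R=\sqrt m\,(R_0+1)$.
For a large integer $\kappa$ let
\[ \Sigma_0=\{\exp(X/\kappa):\|X\|\le R\},\qquad
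   \Sigma=\{\exp(X/\kappa):\|X\|\le R+1\}, \]
where $\exp$ is taken componentwise, and put
$\rho(\exp(X/\kappa))=\rho(X)$.

Let $\Delta$ be the set of $(X,Y,Y')$ with $\|X\|\le R$ and
$\|Y\|,\|Y'\|\le R+1$.  For each gate the two columns of the table define
sets $K_1,K_0\subseteq\Delta$ to which Lemma \ref{lem:switch} applies.
Let $a$ be the resulting function.  Each component of $aX$ is a uniform
limit on $\Delta$ of finite sums $\sum q_\alpha Q_\alpha$, with
$q_\alpha\in\R$ and $Q_\alpha$ an iterated bracket of length
$d_\alpha\ge2$.  Let $w_\alpha$ be the corresponding iterated group
commutator.  Uniformly for $\xi\in\Delta$,
\[ w_\alpha(\exp(\xi/\kappa))=
   \exp\big(\kappa^{-d_\alpha}Q_\alpha(\xi)+O(\kappa^{-d_\alpha-1})\big). \]
So the word $\prod_\alpha w_\alpha^{\lfloor
q_\alpha\kappa^{d_\alpha-1}\rfloor}$ takes the value
$\exp(\kappa^{-1}\sum q_\alpha Q_\alpha(\xi)+O(\kappa^{-2}))$.  For all
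large $\kappa$ we thus get a word map with values $\exp(X'/\kappa)$,
where $\|X'-aX\|\le1$.  These values lie in $\Sigma$, are on over $K_1$,
and are off over $K_0$.  Fix one $\kappa$ that works for all five gates.

It remains to construct $T$.  Thom \cite[Corollary 3.3]{Th} proved that
for all $n$ and $\epsilon>0$ there is a nontrivial word in two letters
whose values on ${\rm U}(n)$ all lie within $\epsilon$ of the identity.
Embedding $L$ in a unitary group, choose a nontrivial word $w$ whose
values on $L$ lie within distance $1/\kappa$ of $1$.  They are not all
equal to $1$, since $L$ contains a free group of rank two.  So some power
of $w$ has the form $w^q=\exp(\xi/\kappa)$, where $\xi\colon L^2\to\lie$
is continuous and $R_0\le\max|\xi|\le R_0+1$.  Let the maximum be
attained at $z'$, and choose $g_1,\dots,g_m\in L$ such that the tuple
$({\rm Ad}(g_i)\xi(z'))$ has $\rho>7$.  Choose a word map $u\colon
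L^2\to L^2$ with $u(z)$ close to $z'$, and words $v_i$ with $v_i(z)$
close to $g_i$.  Then $T=(v_i\,w^q(u)\,v_i^{-1})_{i\le m}$ maps $L^2$
into $\Sigma_0$, and $\rho(T(z))\ge6$.  \qed

We next use the gates to compute real numbers.  Consider a set of
variables, each ranging over $\Sigma_0$.  A {\em formula} is an
expression built from these variables and $\one$ by means of gates whose
references are variables.  It takes values in $\Sigma$.  If its depth is
$d$, then it is given by words of length $e^{O(d)}$, with $\one$
represented by empty words.  A value may be neither on nor off, and we
treat such values as in Kleene's three-valued logic.

Let $u$ be a real function on some set $\Xi$ of assignments of the
variables.  To {\em read $u$ to within $\eta$} is to give, for each sign
$\pm$ and each $t\ge0$, a finite list of formulas such that throughout
$\Xi$,
\begin{center}
some formula in the list is on if $\pm u\ge t+\eta$,\\
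every formula in the list is off if $\pm u\le t-\eta$.
\end{center}

\begin{lemma}\label{lem:stair}
There is a continuous conjugation-invariant function
$f\colon\Sigma_0\to[0,1]$, equal to $0$ where $\rho\le5$ and to $1$ where
$\rho\ge6$, which for every $k$ can be read to within $2^{-k}$ by lists
consisting of one formula of depth at most $k+2$.
\end{lemma}

{\em Proof.}  For $0\le i<2^k$ define formulas in $x$ by
\[ y_{0,0}={\rm Test}^5_x(x),\qquad
   y_{k+1,2i}={\rm Test}^1_x(y_{k,i}),\qquad
   y_{k+1,2i+1}={\rm Test}^2_x(y_{k,i}). \]
Given $x$, put $i_0=0$, and put $i_{k+1}=2i_k+1$ if
$\rho(y_{k,i_k})\ge2$ and $i_{k+1}=2i_k$ otherwise.  Then $y_{k,i}$ is on
for $i<i_k$ and off for $i>i_k$.  Indeed, if $\rho(x)\le5$ they are all
off and $i_k=0$, and otherwise the assertion follows from the table by
induction.  If $\rho(x)\ge6$ they are all on and $i_k=2^k-1$.

Let $f(x)$ be the common point of the nested intervals
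$[i_k2^{-k},(i_k+1)2^{-k}]$.  Fix a continuous $\chi\colon\R\to[0,1]$
equal to $0$ on $(-\infty,1]$ and to $1$ on $[3,\infty)$.  Then $f$
differs by at most $2^{-k}$ from $2^{-k}\sum_i\chi(\rho(y_{k,i}))$, so it
is continuous and conjugation-invariant.  The formula $y_{k,i}$ is on if
$f>(i+1)2^{-k}$ and off if $f<i2^{-k}$.  For the sign $+$ and $t<1$ we
may therefore use $y_{k+1,i}$ with $i=\lfloor2^{k+1}t\rfloor$.  In the
remaining cases use $\one$.  \qed

\begin{lemma}\label{lem:compose}
Fix $n,\Lambda\ge1$.  Let $u$ be a composition, of depth at most $d$, of
functions of at most $n$ real arguments that are $\Lambda$-Lipschitz in
the maximum norm.  Suppose that its inputs are read to within $\eta\le1$
by lists of at most $Q$ formulas, and that on $\Xi$ all inputs and
intermediate values are bounded by $R\ge2$.  Let
$\eta'\ge(3\Lambda)^d\eta$, and let $X$ be a finite set of variables such
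that, on $\Xi$,
\[ |u|\ge\eta'\quad\Longrightarrow\quad\rho(x)\ge5
   \mbox{ for some }x\in X. \]
Then $u$ can be read to within $\eta'$ by lists of $|X|$ formulas.  Each
is built from the given formulas by $O(d\log(R/\eta)+\log Q)$ layers of
gates with references in $X$, in a pattern that does not depend on $\Xi$
or on the contents of the given lists.
\end{lemma}

{\em Proof.}  Fix $x\in X$, and consider for now only assignments with
$\rho(x)\ge4$.  From ${\rm Nor}_x$ build Not, Or and And in the usual
way.  Not exchanges on and off.  Or is on if either argument is on, and
off if both are off, and And behaves dually.  An Or of $k$ arguments is
formed in depth $O(\log k)$, and the empty Or is $\one$.

Say that $v$ is decided to within $\epsilon$ if for every $t\in\R$ we
have a formula $[v>t]$ that is on when $v\ge t+\epsilon$ and off when
$v\le t-\epsilon$.  The inputs are decided to within $\eta$.  For $t\ge0$
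take the Or of the list for $(+,t)$, and for $t<0$ take the negation of
the Or of the list for $(-,-t)$.

Suppose $v=\phi(v_1,\dots,v_n)$ is a step in the composition, and that
the $v_i$ are decided to within $\epsilon\ge\eta$.  For
$q\in(\epsilon\Z\cap[-R,R])^n$ let $I_q$ be the And of the formulas
$[v_i>q_i-2\epsilon]$ and ${\rm Not}\,[v_i>q_i+2\epsilon]$, $i\le n$.  It
is on if $\max|v_i-q_i|\le\epsilon$, which is always true of some $q$.
It is off if $\max|v_i-q_i|\ge3\epsilon$.  So the Or of those $I_q$ with
$\phi(q)\ge t$ decides $v$ to within $3\Lambda\epsilon$, using
$O(\log(R/\eta))$ further layers.  By induction $u$ is decided to within
$\eta'$.

Now allow all assignments in $\Xi$.  For $(+,t)$ list the formulas ${\rm
Pass}_x[u>t]$, and for $(-,t)$ the formulas ${\rm Pass}_x({\rm
Not}\,[u>-t])$, one for each $x\in X$.  If $\pm u\le t-\eta'$, each is
off, either because $\rho(x)\le4$ or because its argument is off.  If
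$\pm u\ge t+\eta'$, some $x\in X$ has $\rho(x)\ge5$, and the
corresponding formula is on.  \qed

\section{Smooth Loops}

Suppose now that $N\ge3$ and that $G$ is nonabelian.  Then $G$ has a
quotient $L$ as in Section 5, and in this section we take all holonomies
in $L$.  Identify an open subset $U$ of $M$ with $\R^N$, and trivialize
$P$ over it.  A compactly supported diffeomorphism $\psi$ of $U$ then
lifts to an automorphism of $P$, and
$\hol_c(\psi^*A)=\hol_{\psi c}(A)$ for paths $c$ in $U$.  Let
$\ell_1,\ell_2$ be two circles in a 2-dimensional subspace of $\R^N$ that
meet only at the origin, regarded as loops based there.

\begin{theorem}\label{thm:main}
Let $z\in L^2$ generate a dense subgroup.  There is a continuous
conjugation-invariant function $f_z\colon L^2\to[0,1]$ with $f_z(z)=1$
such that
\[ F(A)=f_z(\hol_{\ell_1}(A),\hol_{\ell_2}(A)) \]
is a uniform limit on $\A$ of finite sums
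\[ \sum_s\big(F_s(A)-F_s(\psi_s^*A)\big). \]
Here each $\psi_s$ is isotopic to the identity with compact support in
$U$.  Each $F_s$ is a gauge-invariant cylinder function of $C^\infty$
loops in $U$, based at the origin and having no other critical value.
\end{theorem}

{\em Proof.}  The group $\SL(3,\Z)$ is finitely generated and has
property (T) \cite{BHV}.  It contains the companion matrix of $t^3-t-1$,
which has a pair of complex eigenvalues of modulus $\vartheta<1$.  Embed
$\SL(3,\Z)$ in $\SL(N,\R)$ and conjugate it to a group $\Gamma$ in which
this matrix, now called $\gamma$, contracts the plane of $\ell_1$ and
$\ell_2$.  Choose $S$ to contain $\gamma$, and take $r,b,K$ from Section
4.  Let $\Lambda\ge2$ be a Lipschitz constant for the functions in
Proposition \ref{prop:rule}(a).  Take $T$ and $f$ from Section 5, and put
$f_z=f\circ T$.

Introduce a variable $x_h\in\Sigma_0$ for each $h\in\Gamma$, and write
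$\varphi(h)=f(x_h)$.  A smooth connection $A$ over $U$ determines the
assignment
\begin{equation}\label{eq:assign}
 x_h=T(\hol_{h\ell_1}(A),\hol_{h\ell_2}(A)),
\end{equation}
for which $\varphi(1)=F(A)$.

\medskip
(i) {\em The flows.}  For a large integer $D$ put
\[ n_0=0,\quad n_j=2^{j^2}\ (j\ge1),\qquad a_j=D^{j+1},\qquad
   r_j=3r(a_0+\dots+a_{j-1}). \]
We take $D$ large enough that for all $j\ge0$,
\begin{equation}\label{eq:D}
 n_{j+1}+K\le2^{a_j},\qquad (3\Lambda)^{4a_j}2^{-a_{j+1}}\le2^{-a_j}.
\end{equation}
Define flows $v_j$ by $v_j(h,s)=0$ for $s\ne\gamma$ and
\[ v_j(h,\gamma)=-\sum_{n_j<n\le n_{j+1}}\varphi(h\gamma^n). \]
Then $\dv v_j(h)=\varphi(h\gamma^{n_j})-\varphi(h\gamma^{n_{j+1}})$.  For
each $J\ge1$ define, by downward induction on $j$,
\[ w^J_J=0,\qquad w^J_j=\RR^{(a_j)}(v_j+w^J_{j+1}). \]
Since $0\le\varphi\le1$, Lemma \ref{lem:reduce} and (\ref{eq:D}) give
\begin{equation}\label{eq:div}
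 \dv w^J_j(h)=\varphi(h\gamma^{n_j})-\varphi(h\gamma^{n_J}),\qquad
 |w^J_j|\le K.
\end{equation}

Let $\Xi_J$ be the set of assignments with $\varphi(h\gamma^{n_J})=0$ for
all $h\in B_{r_J}$.  From now on, constants may depend on $D$ but not on
$j$ or $J$.  For $h\in B_{r_J}$ the loops $h\gamma^{n_J}\ell_i$ have
length at most $\exp(CD^J)\vartheta^{n_J}$, which tends to $0$.  As $f_z$
vanishes near $(1,1)$, the assignment (\ref{eq:assign}) of any fixed
smooth connection lies in $\Xi_J$ for all large $J$.

\medskip
(ii) {\em The formulas.}  We claim that on $\Xi_J$, for $j\le J$ and
$h\in B_{r_j}$, the function $w^J_j(h,s)$ can be read to within
$2^{-a_j}$ by lists of $|B_{3ra_j}|$ formulas.  For $j=J$ use copies of
$\one$.  For $j<J$, this function is a composition with inputs
\[ w^J_{j+1}(g,s'),\quad\varphi(g\gamma^n),\qquad
   g\in hB_{3ra_j}\subseteq B_{r_{j+1}},\quad s'\in S,\quad
   n_j<n\le n_{j+1}. \]
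It consists of a binary tree of additions and subtractions of depth at
most $a_j$, followed by $2a_j+1$ rescaled copies of $\RR$.  So its depth
is at most $4a_j$, and its values along the way are bounded by
$(1+2b)2^{a_j}$.  The inputs are read to within $2^{-a_{j+1}}$ by
induction and Lemma \ref{lem:stair}.

If $|w^J_j(h,s)|\ge2^{-a_j}$, then by Lemma \ref{lem:reduce} the
divergence is nonzero at some $g\in hB_{3ra_j}$.  On $\Xi_J$ this means
that $\varphi(g\gamma^{n_j})\ne0$, and so $\rho(x_{g\gamma^{n_j}})\ge5$.
Thus Lemma \ref{lem:compose} applies with
\[ X=\{x_{g\gamma^{n_j}}:g\in hB_{3ra_j}\}, \]
and with (\ref{eq:D}) it proves the claim.

Call this step of the induction, including its use of Lemma
\ref{lem:stair}, {\em level} $j$.  It uses $O(D^{2j})$ layers of gates,
in a pattern independent of $J$.  The variables that it introduces have
the form $x_{g\gamma^n}$ with $g\in B_{r_{j+1}}$ and $n\ge n_j$.

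\medskip
(iii) {\em The loops.}  Fix one of the $m$ components of one formula in
one of the lists for $w^J_0(1,s)$.  Substitute (\ref{eq:assign}) and
write the result out, without cancellation, as a word $W^J$ in the loops
$h\ell_i$ and their inverses.  The word $W^J$ is obtained from $W^{J+1}$
by deleting the letters introduced at level $J$.  So the occurrences of
letters in all the $W^J$ together form a countable linearly ordered set.
At most $\exp(CD^{2j})$ of them come from level $j$, since levels
$0,\dots,j$ have total depth $O(D^{2j})$.

Give each occurrence from level $j$ a time interval of length
$\tau_j=2^{-j}\exp(-CD^{2j})$, beginning at the total time given to the
occurrences traversed before it.  These intervals lie in $[0,2]$ and have
disjoint interiors.  Parametrize the $\ell_i$ on $[0,1]$ so that all
derivatives vanish at the ends, while the speed is nonzero in between.
For each occurrence, consider the smooth map $[0,2]\to\R^N$ that runs
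through the corresponding loop during its interval and is $0$ elsewhere.
The sum of these maps over level $j$ has $C^k$ norm at most
\[ C_k\,\tau_j^{-k}\exp(CD^j)\,\vartheta^{n_j}. \]
Since $n_j=2^{j^2}$, these bounds are summable in $j$ for every $k$.  So
the sum over all levels is a $C^\infty$ loop $c$.  It is immersed on the
interior of each interval and is at the origin at all other times.  The
sum over the levels below $J$ traces out $W^J$ with pauses, and converges
to $c$ in $C^1$.  Hence for every smooth connection the value of $W^J$
converges to $\hol_c(A)$.

\medskip
(iv) {\em The cylinder functions.}  Put $\eta=2^{-a_0}=2^{-D}$, and let
$\chi$ be as in the proof of Lemma \ref{lem:stair}.  Let ${\mathcal
L}^J_s(\pm,t)$ be the lists reading $w^J_0(1,s)$, evaluated at
(\ref{eq:assign}), and put
\[ F^J_s(A)=\eta\sum_\pm\ \pm\!\!\sum_{1\le i\le K/\eta}
   \chi\big(\max\{\rho(y):y\in{\mathcal L}^J_s(\pm,i\eta)\}\big). \]
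By the definition of reading, $|F^J_s(A)-w^J_0(1,s)|\le2\eta$ whenever
the assignment lies in $\Xi_J$.  Only finitely many formulas are
involved, and $\Sigma$ is closed.  So by (iii), $F^J_s$ converges
pointwise to a function $F_s$, given by the same expression in the
holonomies of finitely many of the loops $c$.  Extending $\rho$
continuously to $L^m$, we see that $F_s$ is a cylinder function.  It is
gauge-invariant because $\rho$ is conjugation-invariant on $\Sigma$.

For $g\in\Gamma$, replacing $A$ by $g^*A$ replaces $\varphi(h)$ by
$\varphi(gh)$, and hence $w^J_0(1,s)$ by $w^J_0(g,s)$.  Fix $A$.  For all
large $J$, the assignments of $A$ and of all the $(s^{-1})^*A$ lie in
$\Xi_J$, and (\ref{eq:div}) gives
\[ F(A)=\dv w^J_0(1)=\sum_{s\in S}\big(w^J_0(1,s)-w^J_0(s^{-1},s)\big). \]
Letting $J\to\infty$ we conclude that for every $A$,
\[ \Big|F(A)-\sum_{s\in S}\big(F_s(A)-F_s((s^{-1})^*A)\big)\Big|
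   \le4|S|\,2^{-D}. \]
Finally, join $s^{-1}$ to the identity in $\SL(N,\R)$, and cut off the
resulting time-dependent vector field outside a large ball.  This gives a
diffeomorphism $\psi_s$ of the required kind that agrees with $s^{-1}$ on
all the loops defining $F_s$.  Thus $F_s((s^{-1})^*A)=F_s(\psi_s^*A)$.
Neither $F$ nor $S$ depends on $D$, which is arbitrarily large.  \qed

\begin{corollary}\label{cor:main}
Let $\dim M\ge3$, and let $G$ be any compact connected Lie group.  Let
$\CC$ be a diffeomorphism-invariant class of paths containing the
piecewise smoothly immersed curves and the smooth loops with at most one
critical value, for example the piecewise smooth, piecewise $C^1$, or
rectifiable curves.  The following are equivalent:
\begin{enumerate}
\item[{\rm(a)}] $G$ is abelian;
\item[{\rm(b)}] the uniform measure of Baez and Sawin extends to an
$\Aut(P)$-invariant generalized measure for $\CC$;
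\item[{\rm(c)}] there is a faithful $\Aut(P)$-invariant generalized
probability measure for $\CC$.
\end{enumerate}
If $G$ is nonabelian, the restriction to piecewise smoothly immersed
curves of any positive invariant generalized measure for $\CC$ is
singular with respect to the uniform measure.
\end{corollary}

{\em Proof.}  By Corollary \ref{cor:abelian}, (a) implies (b) and (c).
Suppose that $G$ is nonabelian.  Almost every pair $z\in L^2$ generates a
dense subgroup \cite{SU}.  For each such $z$, every invariant generalized
measure $\mu$ annihilates the function $F$ of Theorem \ref{thm:main}.
But $F\ge0$ and $\nu(F)=\int_{L^2}f_z>0$, so (b) and (c) fail.  If $\mu$
is positive, its image in $L^2$ under $(\hol_{\ell_1},\hol_{\ell_2})$
vanishes on a neighborhood of each such $z$.  It is therefore singular
with respect to Haar measure, which is the image of $\nu$.  \qed

All the functions in Theorem \ref{thm:main} are gauge-invariant, so the
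obstruction applies equally to measures on connections modulo gauge
transformations.  For $G=\SU(2)$, traces of words separate the conjugacy
classes of tuples, so these functions lie in the C*-algebra generated by
the Wilson loops of piecewise smooth loops.  This proves the assertion
about the Ashtekar--Isham algebra made in the introduction.

Two cases remain open for nonabelian $G$.  Our loops return to the origin
infinitely often, and we do not know whether the uniform measure extends
invariantly to all smooth curves that visit each point finitely many
times.  Nor do we know whether Corollary \ref{cor:main} holds for
surfaces, since the proof needs room for $\SL(3,\Z)$ to act linearly.

\end{document}
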